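\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Superpolynomial convergence of relativistic continuous matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Relativistic continuous matrix product states (RCMPS) give variational approximations to the vacuum of $1+1$ dimensional field theories without UV or IR cutoff. Numerical results suggest that their energy error decreases faster than any power of the bond dimension $D$. I prove this for every polynomial scalar interaction whose finite volume Hamiltonians have a uniform gap, and thus unconditionally for the weakly coupled $\phi^4_2$ model. The error in the energy density is at most $\exp[-(\log D)^\nu]$ for every $\nu<7/6$ and large $D$. The ansatz is the original one, with two position independent matrices. The proof combines a bound on Schmidt coefficients in the free particle basis, valid at any coupling, with a truncation that preserves translation invariance.
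\end{abstract}

\maketitle

\section{Introduction}
\noindent
For gapped spin chains, the efficiency of matrix product states (MPS) is a theorem. Ground states obey an area law \cite{hastings} and their Schmidt coefficients decay faster than any power \cite{aklv}. Local observables can be approximated to precision $\varepsilon$ with a bond dimension that is subpolynomial in $1/\varepsilon$ for matrix product operators \cite{huang}, and polynomial for pure MPS \cite{schuch,dalzell}. There are also results for the lattice $\phi^4$ model \cite{kim} and for correlation functions of conformal field theories \cite{koenig}.

In the continuum, Tilloy \cite{tilloy} adapted continuous MPS \cite{cmps,calculus} to relativistic theories by writing them with the operators $a(x)$ that diagonalize the free Hamiltonian:
\begin{equation}\label{eq:rcmps}
|Q,R\rangle=\tr\,\mathcal{P}\exp\left[\int\upd x\;Q\otimes 1+R\otimes a^\dagger(x)\right]|0\rangle .
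\end{equation}
For the $\phi^4_2$ model, he found an energy error that appears to decrease faster than any power of the size $D$ of $Q$ and $R$, and asked whether this can be proved. The method has since been applied to exponential potentials \cite{sinh}, several fields \cite{multi} and spectra \cite{mutzel,pufu}; see \cite{review} for a review. I know of no published proof of a convergence rate in an interacting model.

My objective is to prove the superpolynomial rate, assuming a mass gap. The lattice theorems do not apply directly. Every interval carries infinitely many modes, and the Hamiltonian is unbounded and not local in $a(x)$. In addition, the usual way to restore translation invariance, by superposing shifted blocks, multiplies $D$ by a power of $1/\varepsilon$.

Several ingredients come from earlier work. Chebyshev polynomials are used to bound entanglement in \cite{aklv,kaa}, and MPS are viewed as compressed Euclidean path integrals in \cite{zauner,bal}. Composing compact maps to improve the decay of singular values is familiar from nuclearity estimates \cite{bdl}. The analytic tools are those of constructive field theory \cite{simon,gj}.

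I state the results in sec.~\ref{sec:results} and collect Euclidean estimates in sec.~\ref{sec:tools}. I bound the entanglement in sec.~\ref{sec:schmidt}, construct the matrices $Q,R$ in sec.~\ref{sec:construction}, and discuss what remains open in sec.~\ref{sec:discussion}.

\section{Setting and main results}\label{sec:results}

\subsection{The model and the ansatz}
\noindent
Let $m>0$, $\omega=(m^2-\partial_x^2)^{1/2}$, and let $J$ be the kernel of $(2\omega)^{-1/2}$. With $J_x=J(x-\cdot)$, the field is $\phi(x)=a(J_x)+a^\dagger(J_x)$. The free Hamiltonian is $H_0$ and its vacuum is $\Omega_0=|0\rangle$. Let $P$ be a real polynomial of degree $d\geq2$, bounded below, with $P(0)=0$, and define
\begin{equation}
H(g)=H_0+\int\upd x\,g(x):\!P(\phi(x))\!: .
\end{equation}
It has a unique ground state $\Omega(g)$, of energy $E(g)$. When $g$ is the indicator of an interval $I$ of length $\ell$, I write $H_I=H_0+V_I$ or $H_\ell$, and $E_I$ or $E_\ell$. The vacuum energy density is $e_0=\lim E_\ell/\ell\leq0$.

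As in \cite{tilloy}, the energy density operator is
\begin{equation}\label{eq:h}
\begin{split}
h(x)={}&2m^2a^\dagger(J_x)a(J_x)+2(\partial a^\dagger)(J_x)(\partial a)(J_x)\\
&+:\!P(\phi(x))\!: .
\end{split}
\end{equation}
Its first line is positive and integrates to $H_0$.

The transfer operator of \eqref{eq:rcmps} is $\mathbb{T}\sigma=Q\sigma+\sigma Q^\dagger+R\sigma R^\dagger$. Generically it has a simple dominant eigenvalue $-\mu$, with positive left and right eigenvectors $l,\sigma$. Normal-ordered correlation functions are computed by inserting $R$ on the left for $a$, and $R^\dagger$ on the right for $a^\dagger$, between propagators $\e^{x(\mathbb{T}+\mu)}$. One closes the product with $l$ and $\sigma$ and divides by $\tr(l\sigma)$. For $\partial a$ one replaces $R$ by $\pm[Q,R]$ \cite{calculus,tilloy}. Let $e_D$ be the infimum of $\langle h\rangle$ over such generic pairs of size at most $D$.

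\subsection{Main results}
\noindent
The only assumption is the following.

\medskip\noindent
(G) \emph{There is $\Delta>0$ such that, for all large $\ell$, $H_\ell$ has no spectrum in $(E_\ell,E_\ell+\Delta)$.}

\medskip\noindent
At weak coupling, the cluster expansion of Glimm, Jaffe and Spencer \cite{gjs} gives exponential clustering at a rate independent of the volume cutoff. Thus (G) holds for $P=\lambda\phi^4$ with $\lambda/m^2$ small, and for any other $P$ multiplied by a small enough constant.

\begin{theorem}\label{th:main}
Assume \emph{(G)}. For every $\nu<7/6$ and all large $D$,
\begin{equation}
e_D-e_0\leq\exp\left[-(\log D)^\nu\right].
\end{equation}
In particular, the error is smaller than any power of $1/D$.
\end{theorem}

The operators $a(x)$ factorize the Fock space as $\F_-\otimes\F_+$, for $x<0$ and $x>0$. Schmidt ranks always refer to this factorization. The next result needs no gap.

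\begin{theorem}\label{th:schmidt}
Fix $K>0$. For large $S$, any interval $I\subset[-S,S]$, any $T\leq S$ and any $0\leq\tau\leq1$, the vector $\e^{-\tau H_0}\e^{-T(H_I-E_I)}\Omega_0$ is within $\e^{-KS}$ of a vector of Schmidt rank at most
\begin{equation}
D_0=\exp\left(S^{6/7}\log^CS\right).
\end{equation}
\end{theorem}

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $m,P,\Delta$ and on constants fixed earlier. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

\subsection{Intuition}
\noindent
The vacuum is a path integral over a half-plane, and entanglement is the information that crosses the half-line $x=0$. Near its endpoint, all scales contribute but the interaction is weak. Further away, the information has to pass through many successive slabs, and each slab compresses it.

To obtain an RCMPS, I use $\F_+$ itself as the virtual space. Translating the state to the left emits particles through $x=0$, and this is exactly a continuous MPS. I add one generator that replenishes the state far on the right, and another that absorbs what leaves the leading Schmidt vectors.

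\section{Euclidean tools}\label{sec:tools}

\subsection{Known facts}
\noindent
Let $\phi(t,x)$ be the Euclidean free field and $V_A=\int_A:\!P(\phi)\!:$ for $A\subset\mathbb{R}^2$. I use the Feynman--Kac formula, the Markov property, and the following facts \cite{simon,gj,grs1,grs2}.
\begin{enumerate}
\item[(F1)] $Z(t,\ell)=\E\,\e^{-V_{[0,t]\times[0,\ell]}}=\langle\Omega_0,\e^{-tH_\ell}\Omega_0\rangle$ is symmetric in $t$ and $\ell$.
\item[(F2)] $e_0\ell\leq E_\ell\leq e_0\ell+C$, and $E_\ell-e_0\ell$ converges. For a step function $g\geq0$, $E(g)\geq\int e_0[g(x)P]\,\upd x$, where $e_0[P]$ is the energy density for the interaction $P$.
\item[(F3)] If $0\leq g\leq1$ is supported in an interval of length $\ell\geq1$, then $\|\e^{-t_*H(g)}\|_{L^2\to L^4}\leq\e^{C\ell}$ for a fixed $t_*$. Hence $\|\Omega(g)\|_4\leq\e^{C\ell}$ and $\langle\Omega_0,\Omega(g)\rangle\geq\e^{-C\ell}$.
\item[(F4)] A Gaussian polynomial $U$ of degree $k$ obeys $\|U\|_p\leq(p-1)^{k/2}\|U\|_2$ for $p\geq2$.
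\item[(F5)] The real time evolution of $H(g)$ propagates the local field algebras at speed at most one.
\end{enumerate}
H\"older's inequality with exponent $2+1/\ell$, together with (F4), shows that for $|I|\leq C\ell$,
\begin{equation}\label{eq:holder}
\|\Phi\|_2=1,\quad\|\Phi\|_4\leq\e^{C\ell}\quad\Rightarrow\quad\|V_I\Phi\|_2\leq C\ell^C .
\end{equation}

States are functions of the white noise $q=a+a^\dagger$. Its restrictions $q_L,q_R$ to the two half-lines are independent. We have $\phi=\phi_D+u[q]$, where $\phi_D$ is independent of $q$ and has Dirichlet conditions on $t=0$, and
\begin{equation}
u[q](t,x)=\int\upd x'\,\mathcal{J}(|t|,x-x')\,q(x').
\end{equation}
Here $\mathcal{J}(t,\cdot)$ is the kernel of $(2\omega)^{-1/2}\e^{-t\omega}$. It satisfies
\begin{equation}\label{eq:kernel}
|\mathcal{J}(t,x)|\leq C(t+|x|)^{-1/2}\e^{-c(t+|x|)},
\end{equation}
and is analytic with the same bound for $|\mathrm{Im}\,x|<(t+|\mathrm{Re}\,x|)/4$. To see this, write $\omega^{-1/2}=\int_0^\infty(\pi t')^{-1/2}\e^{-t'\omega}\upd t'$. Then use the kernel $mtK_1(mr)/(\pi r)$ of $\e^{-t\omega}$, with $r^2=t^2+x^2$.

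For $\Lambda$ in the upper half-plane, set $\Psi_\Lambda=\E[\e^{-V_\Lambda}|q]$. If $\Lambda=[\tau,\tau+t]\times I$, then $\Psi_\Lambda=\e^{-\tau H_0}\e^{-tH_I}\Omega_0$, and
\begin{equation}\label{eq:norm}
1\leq\|\Psi_\Lambda\|\leq\e^{-e_0|\Lambda|}
\end{equation}
by Jensen's inequality and (F2).

\subsection{Stability under small shifts}
\noindent
Let $\phi_1$ be the free field with Dirichlet conditions on a few lines or segments. Then $\phi=\phi_1+\phi_2$, where $\phi_2$ is an independent random function. Its variance $v(z)$ diverges at most logarithmically near the Dirichlet set. For a function $f$, define
\begin{equation}
V_A(\phi_1+f)=\int_A:\!P_v(\phi_1+f)\!:,\qquad P_v=\e^{-v\partial^2/2}P,
\end{equation}
with Wick ordering relative to $\phi_1$. This depends only on the total field $\phi_1+f$, and gives back $V_A$ for $f=\phi_2$.

Let $\Gamma$ be a large parameter, and let $A$ lie in a box of side $\Gamma^C$. Call a quantity \emph{tiny} if it is $O(\Gamma^{-k})$ for every $k$, and \emph{negligible} if it is $O(\e^{-\Gamma^k})$ for every $k$. A random function $f$, independent of $\phi_1$, has \emph{size} $\eta$ if the $L^p$ norm of $\|f\|_{L^{2d}(A)}$ is at most $\eta p$ for all $p\geq1$.

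\begin{lemma}\label{lem:stab}
Let $f,f'$ have size $\Gamma^C$, and let $|A|_v=1+\int_A(1+v)^{d/2}$.

(a) For $p\leq\Gamma^C$, $\log\|\e^{-V_A(\phi_1+f)}\|_p\leq C|A|_v\log^{d/2}\Gamma$.

(b) If $f-f'$ has tiny size $\eta$, then $|V_A(\phi_1+f)-V_A(\phi_1+f')|\leq\eta^{1/2}$ outside an event of negligible probability. The same bound holds for any Gaussian polynomial of bounded degree and tiny $L^2$ norm $\eta$.
\end{lemma}

\begin{proof}
Part (a) is Nelson's argument. Let $U=V_A(\phi_1+f)$, and let $U_\kappa$ be the same expression with $\phi_1$ mollified at scale $1/\kappa$. Since $P_w\geq-C(1+w)^{d/2}$ everywhere, $U_\kappa\geq-C|A|_v\log^{d/2}\kappa$ for any $f$.

Mollifying $\int g:\!\phi^k\!:$ changes it by at most $C\kappa^{-c}\|g\|_2$ in $L^2$. Conditional expectation transfers this standard bound to $\phi_1$. With (F4), we get $\|U-U_\kappa\|_p\leq\kappa^{-c}\Gamma^Cp^{2d}$. Markov's inequality, optimized over $p$, gives
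\[
\mathrm{Prob}\left(U<-C|A|_v\log^{d/2}\kappa-1\right)\leq\e^{-\kappa^c}
\]
for $\kappa\geq\Gamma^C$. Summing over dyadic $\kappa$ proves (a).

In (b), the difference has $L^p$ norm at most $\eta\Gamma^Cp^{2d}$, and Markov's inequality applies again.
\end{proof}

By (a) and H\"older's inequality, events of negligible probability make negligible contributions. Outside them, (b) gives a pointwise \emph{relative} error on $\e^{-V}$. Conditional expectations preserve positivity, so this is also a relative error on norms. No factor exponential in the volume is lost.

\subsection{Two consequences of the gap}

\begin{lemma}\label{lem:gap}
Assume \emph{(G)} and let $\ell$ be large.

(a) Let $0\leq g\leq1$ be supported in an interval of length $\ell+2$. If $g$ differs from the indicator of an interval of length $\ell$ on a set of measure at most $\e^{-\log^2\ell}$, then $H(g)$ has a gap of at least $\Delta/2$.

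(b) $E_{\ell+1}-E_\ell\leq e_0+C\e^{-c\ell}$.
\end{lemma}

\begin{proof}
(a) Take $\Gamma=\ell$, and apply the Feynman--Kac formula to $\langle F,(\e^{-H(g)}-\e^{-H_\ell})F'\rangle$ for unit vectors $F,F'$. The two actions differ by a polynomial of tiny norm. By Lemma~\ref{lem:stab}(b), the main event contributes a tiny multiple of $\langle|F|,\e^{-H_\ell}|F'|\rangle\leq\e^{-E_\ell}$.

By hypercontractivity, $F(\phi_{t=0})F'(\phi_{t=1})$ is bounded in $L^p$ for a fixed $p>1$. The exceptional event is therefore negligible. Thus $\|\e^{-H(g)}-\e^{-H_\ell}\|=o(\e^{-E_\ell})$, and the min-max principle gives the gap.

(b) I use the filter of Hastings and Koma \cite{koma}. Let $1/w=\lceil\e^{\log^3\ell}\rceil$. Take $g=1$ on an interval of length $\ell'\in[\ell,\ell+2]$, and $g=g_1,g_2\in(0,1)$ on the two adjacent intervals of length $w$. Let $V_1,V_2$ be the interactions on these intervals, and $\Omega=\Omega(g)$. Second order perturbation theory gives
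\[
\partial_{g_1}\partial_{g_2}E(g)=-2\int\frac{\upd\varrho(\xi)}{\xi},
\]
where $\varrho$ is the spectral measure of $H(g)-E(g)$ between $V_1\Omega$ and $V_2\Omega$, with the ground state removed.

The measure $\varrho$ is real. It is supported in $\xi\geq\Delta/2$ by (a), and has total variation at most $\ell^C$ by \eqref{eq:holder}. By (F5), $\int\sin(t\xi)\upd\varrho=0$ for $|t|\leq\ell/2$. The identity
\[
\int_0^\infty\upd t\;\mathrm{erfc}(t/\sqrt{\ell})\sin(t\xi)=\frac{1-\e^{-\ell\xi^2/4}}{\xi}
\]
then gives $|\partial_{g_1}\partial_{g_2}E|\leq\e^{-c\ell}$. Integrating over $g_1,g_2$ bounds $E_{\ell'+2w}-2E_{\ell'+w}+E_{\ell'}$ by the same amount.

The unit second difference of $E_\ell$ is a sum of $w^{-2}$ such terms, so it is exponentially small too. Since $E_{\ell+1}-E_\ell\to e_0$ by (F2), summing proves (b).
\end{proof}

\section{Entanglement in the free particle basis}\label{sec:schmidt}

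\subsection{Reduction to short times}
\noindent
Let $Y=S^{1/7}$. The first step trades a shorter imaginary time for a higher precision.

\begin{proposition}\label{prop:short}
Fix $C_1\geq1$, and let $t_1=C_1S/Y$ and $S'=C_1SY$. For any rectangle $\Lambda\subset[0,t_1]\times[-S,S]$ with sides parallel to the axes, $\Psi_\Lambda$ is within $\e^{-S'-e_0|\Lambda|}$ of a vector of Schmidt rank at most $\exp(S^{6/7}\log^CS)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:schmidt}]
On $[0,1]$, the monomial $X^{N_0}$ is within $2\e^{-k^2/2N_0}$ of a polynomial of degree $k$ \cite{sachdeva}. This polynomial is a combination of Chebyshev polynomials with nonnegative weights of sum at most one. The absolute values of its coefficients thus sum to at most $3^k$.

Take $X=\e^{-T(H_I-E_I)/N_0}$, $N_0=\lceil SY^2\rceil$ and $k=\lceil CSY\rceil$. Up to $\e^{-KS}/2$, the vector in Theorem~\ref{th:schmidt} is a combination of $k+1$ vectors $\e^{tE_I}\Psi_{[\tau,\tau+t]\times I}$, with $t\leq CS/Y$. By (F2), $tE_I\leq e_0t|I|+Ct$. It remains to apply Proposition~\ref{prop:short} with $C_1$ large.
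\end{proof}

The rest of this section proves Proposition~\ref{prop:short}. Take $\Gamma=S$, and, with $C_2$ large,
\begin{equation}
y=Y^2,\qquad N=\lceil y\rceil,\qquad n=\lceil C_2S'/y\rceil .
\end{equation}
All the random variables to be approximated, and their approximations, will have $L^4$ norms below $\e^{S^3}$. Events of probability at most $\e^{-S^4/3}$ can therefore be ignored.

\subsection{Opening a free wedge}
\noindent
Let $r_0=\e^{-y}$. For $0\leq j<n$, consider the wedges
\begin{equation}
\mathcal{W}_j=\left\{0<t\leq r_0,\ \ \frac{j}{2n}<\frac xt<\frac{j+1}{2n}\right\},
\end{equation}
and let $V_j=V_{\mathcal{W}_j\cap\Lambda}$. Since $\|V_j\|_2\leq Cr_0$, all $|V_j|$ are below $C\e^{-y/2}$ outside a negligible event. There, $\prod_j|1-\e^{V_j}|\leq\e^{-3S'}$. Expanding this product gives
\begin{equation}\label{eq:inclusion}
\e^{-V_\Lambda}\left[1+O(\e^{-3S'})\right]=\sum_{\Lambda'}\pm\,\e^{-V_{\Lambda'}} .
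\end{equation}
The sum runs over the $2^n-1$ regions obtained from $\Lambda$ by removing at least one wedge. On the same event, $\e^{-V_{\Lambda'}}\leq2\e^{-V_\Lambda}$. By \eqref{eq:norm}, it suffices to approximate each $\Psi_{\Lambda'}$ to within $C\e^{-2S'-e_0|\Lambda|}$.

Fix $\Lambda'$ and a removed wedge, with central line $x=\theta t$. Let $r_1=r_0/(16n)$ and $t_0=r_0-r_1$. Let $\Sigma$ be the union of the segment $\{x=\theta t,\ 0\leq t\leq t_0\}$ and the bar $\{t=t_0,\ 0\leq x-\theta t_0\leq r_1\}$. Every $z\in\Lambda'$ is at distance at least $c|z|/n$ from $\Sigma$.

From the bar, draw $N+1$ curves $\gamma_0,\dots,\gamma_N$, defined for $t\geq t_0$ by
\begin{equation}
\begin{split}
x&=\theta t_0+i\,r(t),\qquad 0\leq i\leq N,\\
Nr(t)&=\min\left(r_1+\frac{t-t_0}4,N\right)+\frac{(t-t_1)_+}{4}.
\end{split}
\end{equation}
They fan out until their spacing is one, run vertically up to $t_1$, and then fan out again. They divide $O=\{t>0\}\setminus\Sigma$ into a left region $O_L$, slabs $O_1,\dots,O_N$, and a right region $O_R$. Outside $O_L$ we have $x\geq0$, and outside $O_R$ we have $x\leq t$.

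Let $\phi'$ be the Dirichlet field on $O$, and let $u_{L,R}=u[q_{L,R}]$. In the upper half-plane,
\begin{equation}
\phi=\phi'+u_L+u_R+\zeta ,
\end{equation}
where $\zeta=\phi_D-\phi'$. The four terms are independent.

\subsection{Removing the long range couplings}
\noindent
I now expand $u_L$ outside $O_L$, $u_R$ outside $O_R$, and $\zeta$ everywhere on $\Lambda'$, in finitely many modes.

For $z=(t,x)$ with $x\geq-t$, and for $x'<0$, we have $t+|x-x'|\geq c(|z|+|x'|)$. Cut each interval $[-2^{j+1},-2^j]$, $j\in\mathbb{Z}$, into a fixed large number of equal parts. On each part, expand $q_L$ in normalized Legendre polynomials. By the analytic form of \eqref{eq:kernel}, the polynomial of degree $k$ contributes a mode bounded by
\[
C\,2^{-k}\,2^{j/2}(2^j+|z|)^{-1/2}\e^{-c(2^j+|z|)} .
\]
Its $L^{2d}$ norm is at most $C\e^{-c(k+|j|)}$. After relabeling, $u_L=\sum_\alpha X_\alpha e_\alpha$ outside $O_L$. The $X_\alpha$ are standard Gaussians determined by $q_L$, and
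\begin{equation}\label{eq:modes}
\|e_\alpha\|_{2d}\leq C\e^{-c\sqrt\alpha},\qquad|e_\alpha(z)|\leq C\e^{-c|z|}.
\end{equation}
The same holds for $u_R$ outside $O_R$, by reflection.

The field $\zeta$ solves $(-\nabla^2+m^2)\zeta=0$ off $\Sigma$, and extends across $t=0$ by odd reflection. By the maximum principle, its variance at $z$ is at most $\sup_{z'\in\Sigma}G_D(z',z)$, where $G_D$ is the covariance of $\phi_D$. This is logarithmic near $\Sigma$, and at most $Cr_0/|z|$ for $|z|\geq2r_0$. Hence $\zeta$ has size $\e^{-cy}$.

Discard $\zeta$ on $|z|\leq\e^{-S^{3/2}}$. Cover the rest of $\Lambda'$ with $S^C$ squares of side about $c\min(1,|z|)/n$. On each square, replace $\zeta$ by its Taylor polynomial of degree $\lceil S^{3/2}\rceil$. By interior analyticity, the total error has size $\e^{-cS^{3/2}}$. We are left with $S^C$ modes bounded by one, with Gaussian coefficients of variance at most $S^C$.

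For $u_L$ and $u_R$, discard the modes $\alpha>S^3$, which also have size $\e^{-cS^{3/2}}$. Round the coefficients with $\alpha\leq y^2$ to the grid $\e^{-y}\mathbb{Z}\cap[-S^2,S^2]$. The event that one of them exceeds $S^2$ can be ignored, and its rounding error is then set to zero. The rounded values define at most $\e^{Cy^3}$ cells for $q_L$, and as many for $q_R$.

Let $f_0$ be the sum of the rounded modes, of $u_L$ on $O_L$, and of $u_R$ on $O_R$. Let $\psi$ collect the rounding errors, the modes $y^2<\alpha\leq S^3$, and the retained modes of $\zeta$. It has size $\e^{-cy}$. Set
\[
W=V_{\Lambda'}(\phi'+f_0+\psi)-V_{\Lambda'}(\phi'+f_0).
\]
By Lemma~\ref{lem:stab}(b), $|W|\leq\e^{-cy}$ outside a negligible event. Therefore
\begin{equation}\label{eq:taylor}
\e^{-V_{\Lambda'}}\simeq\e^{-V_{\Lambda'}(\phi'+f_0)}\sum_{k\leq n}\frac{(-W)^k}{k!}
\end{equation}
with relative error $O(\e^{-2S'})$, outside events that can be ignored.

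The variable $W$ is a sum of $S^C$ terms. Each is a monomial in the coefficients of $\psi$, times the integral over one region of a Wick polynomial in $\phi'+f_0$ weighted by modes. Each coefficient of $\psi$ depends on only one of $q_L,q_R,\zeta$.

Expand the powers of $W$, sum over pairs of cells, and average over $\zeta$. The conditional expectation of \eqref{eq:taylor} given $q$ becomes a sum of at most $\exp(Cn\log S+Cy^3)$ terms
\begin{equation}\label{eq:term}
\E_{\phi'}\left[F_L(q_L)\,w_1\cdots w_N\,F_R(q_R)\right].
\end{equation}
Here $F_L,w_i,F_R$ depend on $\phi'$ only in $O_L,O_i,O_R$ respectively. Each is $\e^{-V(\phi'+f_0)}$ over its part of $\Lambda'$, times polynomial factors. The factors $F_{L,R}$ also contain the indicator of a cell, so that the rounded modes are deterministic within a term.

There are at most $Cn$ polynomial factors in all, each of bounded degree. By (F4), the product of their $L^p$ norms is at most $\e^{Cn\log S}$ for $p\leq S^C$.

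\subsection{Compression through the slabs}
\noindent
The restrictions $\xi_i$ of $\phi'$ to the curves $\gamma_i$ form a Gaussian Markov chain. Let $c_1\geq c_2\geq\dots$ be the canonical correlations between $\xi_{i-1}$ and $\xi_i$.

\begin{lemma}\label{lem:angles}
$1-c_1^2\geq S^{-C}$ and $\sum_kc_k\leq C(t_1+Ny^{3/2})$.
\end{lemma}

\begin{proof}
Work in $H^1_0(O)$, with scalar product $\int\nabla f\cdot\nabla f'+m^2ff'$. Let $\mathcal{U}_1$ and $\mathcal{U}_2$ be the subspaces of functions solving the field equation off $\gamma_{i-1}$ and off $\gamma_i$. The $c_k$ are the singular values of the scalar product restricted to $\mathcal{U}_1\times\mathcal{U}_2$.

Let $\chi$ be $1$ to the left of the slab $O_i$ and $0$ to its right. Let it vary only in the middle third of the slab, with $|\nabla\chi|\leq C/r(t)$. For $f_1\in\mathcal{U}_1$, $f_2\in\mathcal{U}_2$ and any $f$,
\begin{equation}\label{eq:orth}
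\langle f_1,(1-\chi)f\rangle=0,\qquad\langle f_2,\chi f\rangle=0 .
\end{equation}
We have $|\nabla\chi|\leq CNn/\min(t,1)$. Hardy's inequality in $t$ thus gives $\|\chi f\|\leq CNn\|f\|$. For $\|f_1\|=1$, \eqref{eq:orth} implies
\[
1=\langle f_1-f_2,\chi f_1\rangle\leq CNn\|f_1-f_2\| .
\]
Minimizing over $f_2$ proves the first bound.

Eq.~\eqref{eq:orth} also gives
\begin{equation}\label{eq:flux}
\langle f_1,f_2\rangle=\int\nabla\chi\cdot(f_2\nabla f_1-f_1\nabla f_2).
\end{equation}
Around $z\in\mathrm{supp}\,\nabla\chi$, both functions solve the field equation in a disk of radius $cr(t)$, after odd reflection across the bar if needed. For unit vectors, the mean value property gives
\[
|f_j(z)|\leq C\sqrt{1+\log_+\tfrac1r}\;\e^{-cr},\qquad|\nabla f_j(z)|\leq\frac Cr\,\e^{-cr}.
\]
The first estimate uses the logarithmic bound on disk averages of $H^1$ functions. Since \eqref{eq:flux} is an integral of rank one forms, its trace norm is at most
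\[
C\int_{t_0}^\infty\frac{\upd t}{r}\sqrt{1+\log_+\tfrac1r}\;\e^{-cr}.
\]
The ranges $r<1$, $r=1$ and $r>1$ contribute at most $CNy^{3/2}$, $Ct_1$ and $CN$.
\end{proof}

By the lemma, the joint law of $(\xi_{i-1},\xi_i)$ has a density $k_i$ relative to the product of its marginals. It is a product of Mehler kernels. Under the joint law,
\[
\E\,k_i^{1+\eta}=\prod_k(1-c_k^2)^{-\frac{1+\eta}2}\left[1-(1+\eta)^2c_k^2\right]^{-\frac12}.
\]
For a suitable $\eta=S^{-C}$, the logarithm of this is at most $C(t_1+Ny^{3/2})\log S$.

By the Markov property, \eqref{eq:term} equals
\begin{equation}\label{eq:chain}
\langle\tilde F_L(q_L),\,\mathcal{X}_1\cdots\mathcal{X}_N\,\tilde F_R(q_R)\rangle .
\end{equation}
Here $\tilde F_L=\E[F_L|q_L,\xi_0]$, $\tilde F_R=\E[F_R|q_R,\xi_N]$, and $\mathcal{X}_i$ has kernel $k_i\,\E[w_i|\xi_{i-1},\xi_i]$. H\"older's inequality gives
\[
\|\mathcal{X}_i\|_2^2\leq\left(\E\,k_i^{1+\eta}\right)^{1/(1+\eta)}\|w_i\|_{2(1+\eta)/\eta}^2 .
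\]
The interacting part of a slab has $|A|_v\leq Ct_1$, so Lemma~\ref{lem:stab}(a) controls the last factor.

A product of $N$ Hilbert--Schmidt operators lies in the Schatten class of index $2/N$. Truncating $\mathcal{X}_1\cdots\mathcal{X}_N$ to rank $D_1$ thus makes an operator norm error of at most
\begin{equation}\label{eq:chainerror}
D_1^{-N/2}\prod_i\|\mathcal{X}_i\|_2\leq D_1^{-N/2}\,\e^{N(t_1+Ny^{3/2})\log^CS+Cn\log S}.
\end{equation}

\subsection{Normalization and counting}
\noindent
It remains to bound the $L^2$ norms of $\tilde F_{L,R}$ without losing a factor exponential in $|\Lambda|$. Consider the rectangle
\[
A=\Lambda\cap\{t\geq\log^2S,\ x\leq-\log^2S\}.
\]
Apply the conditional H\"older inequality to $\tilde F_L$, with exponent $1+\eta$ on $\e^{-V_A(\phi'+f_0)}$ and $\eta=S^{-3}$. By Lemma~\ref{lem:stab}(a), the rest of $O_L$ and the polynomial factors cost at most $\exp[(S+Nt_1)\log^CS+Cn\log S]$.

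Write $\phi'=\phi''+\E[\phi'|\xi_0]$, where $\phi''$ is independent of $(q_L,\xi_0)$. On $A$, both $\phi'+f_0$ and the full free field $\phi$ differ from $\phi''$ by functions of tiny size. This follows from \eqref{eq:kernel}, \eqref{eq:modes} and the exponential decay of the covariance. Using Lemma~\ref{lem:stab}(b) twice,
\[
\E\left[\e^{-(1+\eta)V_A(\phi'+f_0)}\Big|q_L,\xi_0\right]\leq C\,\E\,\e^{-(1+\eta)V_A},
\]
up to a term negligible in $L^4$. Further, by (F1), (F2) and Lemma~\ref{lem:stab}(a),
\[
\E\,\e^{-(1+\eta)V_A}\leq(\E\,\e^{-V_A})^{1-\eta}(\E\,\e^{-2V_A})^{\eta}\leq C\e^{-e_0|A|}.
\]
The same argument applies to $\tilde F_R$, with $x\geq N+\log^2S$. Since $e_0\leq0$,
\begin{equation}\label{eq:outer}
\|\tilde F_L\|_2\|\tilde F_R\|_2\leq\e^{-e_0|\Lambda|+(S+Nt_1)\log^CS+Cn\log S}.
\end{equation}

After truncation, \eqref{eq:chain} has Schmidt rank at most $D_1$. Its error in $L^2(q)$ is at most the product of \eqref{eq:chainerror} and \eqref{eq:outer}. The sum of these errors over all terms is below $\e^{-2S'-e_0|\Lambda|}$ if
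\[
\log D_1=\left(\frac{S'}N+t_1+Ny^{3/2}\right)\log^CS .
\]
The logarithm of the total Schmidt rank is at most $\log D_1+Cn\log S+Cy^3$. Each of $S'/N$, $t_1$, $Ny^{3/2}$, $n$ and $y^3$ is $O(Y^6)=O(S^{6/7})$. This proves Proposition~\ref{prop:short}. \qed

\section{Constructing the RCMPS}\label{sec:construction}

\subsection{The trial state}
\noindent
Assume (G). Fix a small $\varepsilon$, let $\beta=\log(1/\varepsilon)$, and set
\begin{equation}
\begin{gathered}
L=\varepsilon^{-2},\qquad T=K\beta,\qquad\tau=\varepsilon^{K'},\\
\lambda_1=\e^{-\beta\log\beta},\quad\lambda_2=\e^{-\beta\log^2\beta},\quad\delta=\e^{-\beta\log^3\beta},\\
s=\beta\log^4\beta,\quad x_0=5s,\quad\ell=10s,\quad S=100s,
\end{gathered}
\end{equation}
with $K,K'$ large constants. I write $M$ for any quantity bounded by a fixed power of $1/\varepsilon$. In particular, $S$ and $D_0$ are at most $M$. Each of $\lambda_1,\lambda_2,\delta,\e^{-s}$ is eventually smaller than any fixed power of the preceding one, and $\lambda_1$ than any fixed power of $1/M$.

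For $1\leq|I|\leq3L$, let $\Phi_I$ and $\Psi_I$ be the normalized multiples of $\e^{-TH_I}\Omega_0$ and $\e^{-\tau H_0}\Phi_I$. By (F3), $\|\Phi_I\|_4\leq\e^{C|I|}$. The overlap bound in (F3) and the spectral theorem give $\|H_I\Phi_I\|\leq CL$. With \eqref{eq:holder}, it follows that $\|H_0\Phi_I\|\leq L^C$. Hence
\begin{equation}\label{eq:regular}
\begin{gathered}
\|\Psi_I-\Phi_I\|\leq\tau L^C,\qquad\|V_I\Psi_I\|+\|V_I\Phi_I\|\leq L^C,\\
\|H_0^k\Psi_I\|\leq C_k\tau^{-k}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:energy}
If $|I|=L$, there is $x_*\in I$, at distance at least $3\ell$ from both ends, with $\langle\Psi_I,h(x_*)\Psi_I\rangle\leq e_0+3\varepsilon$.
\end{lemma}

\begin{proof}
By convexity of $\log Z$ in $t$, and then (F1) and (F3),
\[
\langle H_I\rangle_{\Phi_I}\leq\log\frac{Z(2T-1,L)}{Z(2T,L)}\leq L(E_{2T}-E_{2T-1})+CT .
\]
Passing from $\Phi_I$ to $\Psi_I$ does not increase $\langle H_0\rangle$, and changes $\langle V_I\rangle$ by at most $\tau L^C$. By Lemma~\ref{lem:gap}(b), $\langle H_I\rangle_{\Psi_I}\leq L(e_0+\varepsilon)$.

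Let $V_{\rm end}$ be the interaction within $3\ell$ of the ends. By (F2), $H_I+V_{\rm end}\geq e_0L-C\ell$, so $\langle V_{\rm end}\rangle\geq-L\varepsilon-C\ell$. The kinetic density is positive. The integral of $\langle h\rangle$ over the rest of $I$ is thus at most $L(e_0+2\varepsilon)+C\ell$.
\end{proof}

By Theorem~\ref{th:schmidt} and (F3), for $I\subset[-S,S]$ the state $\Psi_I$ is within $\e^{-S}$ of a vector of Schmidt rank $D_0$. At most $D_0$ Schmidt coefficients thus exceed $\lambda_j$, and the others have total weight at most $2D_0\lambda_j^2$.

I will also use the following elementary remark. Suppose that a density matrix has weight $1-\eta$ in a subspace of dimension $D_0$. Then any density matrix at Hilbert--Schmidt distance $\eta'$ from it is at trace distance at most $C(\eta+\sqrt{D_0}\,\eta')^{1/2}$.

\subsection{Clustering}

\begin{lemma}\label{lem:cluster}
Let $x_2\geq x_1+3s$, and let $I,I'\supset[x_1,x_2]$ have length at most $L$. Let $A$ act on the modes $x<x_1$ and $B$ on the modes $x>x_2$. Assume that each is either the identity or has Hilbert--Schmidt norm at most one. Then
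\begin{equation}
\langle\Psi_{I'},AB\,\Psi_I\rangle=f_Af_B+O(\e^{-cs}),
\end{equation}
with $|f_A|,|f_B|\leq2$. The number $f_A$ depends only on $A$, $x_1$ and the left ends of $I,I'$. It equals $1$ if $A=1$ and these ends agree. The same holds for $f_B$ on the right.
\end{lemma}

\begin{proof}
Take $\Gamma=1/\varepsilon$ and work first with unnormalized states. Put the interaction of the ket in $t>0$ and that of the bra in $t<0$. Let $q_A,q_B$ be the restrictions of $q$ to $x<x_1$ and $x>x_2$.

The matrix element is the integral of the kernels of $A$ and $B$ against a positive kernel $\mathcal{K}(q_1,q_2;q_1',q_2')$. This kernel is the expectation of $\e^{-V}$, with the field
\[
\phi+u[q_1-q_A]+u[q_2-q_B]
\]
in $t>0$, and the same with $q_1',q_2'$ in $t<0$. If $A$ or $B$ is the identity, the corresponding shift is absent. The $L^2$ norm of $\mathcal{K}$ is at most the product of the norms of the two states.

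Drop the first shift for $x>x_1+s$ and the second for $x<x_2-s$. Next, $u[q_A](z)$ is the time zero field $\phi$ tested against $(2\omega)^{1/2}1_{x<x_1}\mathcal{J}_z$, where $\mathcal{J}_z=\mathcal{J}(|t|,x-\cdot)$. Cut this test function off smoothly between $x_1+s-1$ and $x_1+s$, and treat $u[q_B]$ in the same way. The kernels $\mathcal{J}$ and $\omega^{1/2}$ decay exponentially, so these changes have size $\e^{-cs}$. They are independent of $\phi_D$. By Lemma~\ref{lem:stab}, they change $\mathcal{K}$ by a relative amount $O(\e^{-cs})$, plus a negligible term.

The modified weight factorizes over the left part, the strip $x_1+s<x<x_2-s$, and the right part. By the Markov property in the $x$ direction, the matrix element becomes
\begin{equation}\label{eq:xchannel}
\langle\Xi_A,\e^{-(x_2-x_1-2s)H'}\,\Xi_B\rangle .
\end{equation}
Here $H'=H(g)$, and $g$ is the indicator of $\tau\leq|t|\leq\tau+T$. By Lemma~\ref{lem:gap}(a), $H'$ has a gap $\Delta/2$. Let $\Omega',E'$ be its ground state and energy, and $\kappa=\langle\Omega_0,\Omega'\rangle\geq\e^{-CT}$. Since $s\gg T$, an unnormalized state of length $\ell'\geq2s$ has squared norm
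\begin{equation}\label{eq:xnorm}
\langle\Omega_0,\e^{-\ell'H'}\Omega_0\rangle=\kappa^2\e^{-\ell'E'}\left[1+O(\e^{-cs})\right].
\end{equation}

The quantity $\|\Xi_A\|^2$ is \eqref{eq:xchannel} for a strip of zero width, with the complex conjugate mirror image of the left data on the right. Undoing the modifications turns it into a matrix element of an operator of norm at most one. Let $\ell_A$ be the mean distance from the two left ends to $x_1+s$. Then \eqref{eq:xnorm} gives $\|\Xi_A\|\leq2\kappa\,\e^{-\ell_AE'}$.

Define $f_A=\kappa^{-1}\e^{\ell_AE'}\langle\Xi_A,\Omega'\rangle$, and $f_B$ likewise. Insert the gap in \eqref{eq:xchannel} and normalize with \eqref{eq:xnorm} to obtain the claim. If $A=1$ and the ends agree, then $\Xi_A=\e^{-\ell_AH'}\Omega_0$, so $f_A=1$.
\end{proof}

\subsection{A finite virtual space}
\noindent
On $\F_+$, let $Q_0$ be the second quantization of $\partial_x$, and let $R_0=a(0)$.

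\begin{lemma}\label{lem:virtual}
There is a finite dimensional space $\mathcal{H}\subset\F_+$, invariant under $Q_0$ and $R_0$, on which both have norm at most $M$ and $R_0^{n_*+1}=0$ for some $n_*\leq S^C$. For $I\subset[-S,S]$, $\Psi_I$ is within $\e^{-S}$ of $\F_-\otimes\mathcal{H}$.
\end{lemma}

\begin{proof}
Let $\mathfrak{h}$ be the span of the Laguerre functions $\sqrt m\,\e^{-mx/2}L_j(mx)$ with $j<j_*=\lceil S^{15}/\tau^2\rceil$. It is invariant under $\partial_x$, which has norm at most $mj_*$ on it. Evaluation at $0$ has norm $\sqrt{mj_*}$. Let $\mathcal{H}$ consist of the states with at most $n_*$ particles, all in $\mathfrak{h}$. Only the last assertion remains to be proved.

Let $\Lambda=[\tau,\tau+T]\times I$ and $V=V_\Lambda$. Recall that $\|\Psi_\Lambda\|\geq1$ and $\|\e^{-V}\|_4\leq\e^{S^3}$.

The number operator $\hat N$ commutes with $\E[\,\cdot\,|q]$ and acts as the Ornstein--Uhlenbeck operator. With $\nabla$ the Gaussian gradient, $\hat N^k\e^{-V}=\e^{-V}U_k$, where
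\[
\begin{split}
U_1&=-\hat NV-|\nabla V|^2,\\
U_{k+1}&=\hat NU_k+U_1U_k+2\nabla V\cdot\nabla U_k .
\end{split}
\]
The polynomial $U_k$ has degree at most $2dk$. H\"older's inequality with exponent $2+1/k$ and (F4) give $\|U_{k+1}\|_2\leq(kS)^C\|U_k\|_2$. Thus $\|\hat N^k\Psi_I\|\leq\e^{S^3}(kS)^{Ck}$. Taking $k=\lceil S^4\rceil$ shows that the weight above $n_*=\lceil S^C\rceil$ particles is at most $\e^{-S^4}$.

Next, for real $f$,
\[
a(f)\Psi_\Lambda=-\E\left[\e^{-V}\int_\Lambda\upd z:\!P'(\phi(z))\!:\langle\mathcal{J}_z,f\rangle\,\Big|\,q\right].
\]
Sum the squared norms over a basis of $L^2(0,\infty)\ominus\mathfrak{h}$. The mean number of particles in this space is then at most $\e^{3S^3}\sup_{z\in\Lambda}\mathrm{dist}(1_{x>0}\mathcal{J}_z,\mathfrak{h})^2$.

Shifting the Fourier contour writes $\mathcal{J}_z(x)$ as an integral over $k$ of $\e^{-(m/2+ik)x}$, with weight at most $C\e^{mS/2-\tau|k|}$. The part $|k|>S^5/\tau$ has norm at most $\e^{-cS^5}$. The Laguerre coefficients of $\e^{-(m/2+ik)x}$ are geometric, with ratio $ik/(m+ik)$. The remaining part is thus within $\e^{-cS^5}$ of $\mathfrak{h}$.
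\end{proof}

Let $\e^{x\mathcal{D}}$ translate the whole line to the left by $x$. For an initial vector $v\in\mathcal{H}$, consider the amplitude for particles initially at $0<x_1'<\dots<x_k'<x$, and no others, to cross the origin. It is
\[
\e^{(x-x_k')Q_0}R_0\cdots R_0\,\e^{x_1'Q_0}v .
\]
Thus, on $\F_-\otimes\mathcal{H}$, translation shifts the left factor and fills $[-x,0]$ with the continuous MPS of $(Q_0,R_0)$.

Let $B$ be an operator on $\mathcal{H}$, extended by zero to $\F_+$. The Dyson series shows that $\e^{x(\mathcal{D}+B)}$ does the same with the pair $(Q_0+B,R_0)$. I now choose $B$.

\subsection{Replenishing the state}
\noindent
Write $\Psi_x=\Psi_{[-\ell-x,\ell]}$, and set
\[
\dot\Psi_x=\delta^{-1}\left(\Psi_{[-\ell-x,\ell+\delta]}-\Psi_x\right).
\]
The interaction in the added strip of width $\delta$ has $L^2$ norm at most $C\delta\sqrt T$. By (F4), it is below $\delta/\tau$ outside an event that is negligible for $\Gamma=S$. Hence $\|\dot\Psi_x\|\leq M$ for $0\leq x\leq x_0$.

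\begin{lemma}\label{lem:flow}
There is an anti-Hermitian $G$ on $\mathcal{H}$, with $\|G\|\leq M$, such that $U_x=\e^{x(\mathcal{D}+G)}$ satisfies $\|U_x\Psi_0-\Psi_x\|\leq\lambda_2^{1/3}$ for $0\leq x\leq x_0$.
\end{lemma}

\begin{proof}
Project $\Psi_0$ and $\dot\Psi_0$ on $\F_-\otimes\mathcal{H}$, and view them as real matrices $X,\dot X:\F_-\to\mathcal{H}$. Apply Lemma~\ref{lem:cluster} with $B=1$. In Hilbert--Schmidt norm,
\[
\begin{split}
X^\dagger\dot X&=\langle\Psi_0,\dot\Psi_0\rangle\,X^\dagger X+O(\e^{-cs}),\\
\dot X^\dagger\dot X&=\|\dot\Psi_0\|^2\,X^\dagger X+O(\e^{-cs}).
\end{split}
\]
The states are real and normalized, so $\langle\Psi_0,\dot\Psi_0\rangle=-\delta\|\dot\Psi_0\|^2/2$. Thus $\|X^\dagger\dot X\|_2\leq\delta M$.

Let $\Pi$ project on the eigenvalues of $X^\dagger X$ above $\lambda_2^2$. Let $X^+=(X^\dagger X)^{-1}\Pi X^\dagger$, of norm at most $1/\lambda_2$, and define
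\[
G=\dot XX^+-(\dot XX^+)^\dagger .
\]
The second relation above gives $\|\dot XX^+\|\leq M$ and $\|\dot X(1-\Pi)\|_2\leq M\lambda_2$. Since
\[
GX-\dot X=-\dot X(1-\Pi)-(X^+)^\dagger\dot X^\dagger X,
\]
we obtain $\|G\Psi_0-\dot\Psi_0\|\leq M\lambda_2$.

The operator $G$ has rank at most $2D_0$. Expand $\|G\Psi_x-\dot\Psi_x\|^2$ and apply Lemma~\ref{lem:cluster} with $A=1$. The result is independent of $x$ up to $\e^{-cs}$, so $\|G\Psi_x-\dot\Psi_x\|\leq M\lambda_2$ for all $x\leq x_0$.

By construction, $\Psi_{x+\delta}=\e^{\delta\mathcal{D}}(\Psi_x+\delta\dot\Psi_x)$. By \eqref{eq:regular}, $\|\mathcal{D}\Psi_x\|\leq M$ and
\[
\|\mathcal{D}\dot\Psi_x\|^2\leq\|\dot\Psi_x\|\,\|\mathcal{D}^2\dot\Psi_x\|\leq M/\delta .
\]
Duhamel's formula then gives $\|U_\delta\Psi_x-\Psi_{x+\delta}\|\leq\delta M(\lambda_2+\delta^{1/2})$. Summing over steps proves the lemma for multiples of $\delta$. A fractional last step costs at most $\delta M$.
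\end{proof}

\subsection{Truncation}
\noindent
Let $\Pi_1$ project on the eigenvalues of $XX^\dagger$ above $\lambda_1^2$, and let $\rho=\Pi_1XX^\dagger\Pi_1$. By Lemma~\ref{lem:cluster}, the right marginal of every $\Psi_x$ of length at most $L$ is within $M\lambda_1$ of $\rho$ in trace norm. Also, $\|(1-\Pi_1)\Psi_x\|\leq M\lambda_1$.

Let $\mathcal{V}\subset\mathcal{H}$ be the smallest $R_0$-invariant space containing the ranges of $\Pi_1$ and $(Q_0+G)\Pi_1$. Its dimension is
\begin{equation}\label{eq:dimension}
D\leq2(n_*+1)D_0\leq\exp\left(\beta^{6/7}\log^C\beta\right).
\end{equation}
With $\Pi_{\mathcal V}$ the projection on $\mathcal{V}$, define on $\mathcal{H}$
\begin{equation}
\begin{split}
\Theta&=(1-\Pi_{\mathcal V})(Q_0+G)\Pi_{\mathcal V},\\
B&=-\Theta+\Theta^\dagger-(1-\Pi_1).
\end{split}
\end{equation}
The first two terms of $B$ cancel the leakage out of $\mathcal{V}$, and the last is an absorbing layer. The space $\mathcal{V}$ is invariant under $Q_0+G+B$. The RCMPS is given by
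\begin{equation}\label{eq:QR}
Q=(Q_0+G+B)|_{\mathcal V},\qquad R=R_0|_{\mathcal V}.
\end{equation}
Both matrices have norm at most $M$.

The semigroup $\tilde U_x=\e^{x(\mathcal{D}+G+B)}$ is contractive, and evolves right marginals on $\mathcal{V}$ by $\e^{x\mathbb{T}}$. We have $B\Pi_1=0$ and $\|B\|\leq M$. For $w\in\F_-\otimes\mathcal{V}$, it follows that
\begin{align}
\|w\|^2-\|\tilde U_xw\|^2&=2\int_0^x\upd x'\,\|(1-\Pi_1)\tilde U_{x'}w\|^2,\label{eq:loss}\\
\|\tilde U_xw-U_xw\|&\leq M\int_0^x\upd x'\,\|(1-\Pi_1)\tilde U_{x'}w\| .\label{eq:duhamel}
\end{align}
The last inequality also holds with $U_{x'}$ in the integrand. That version and Lemma~\ref{lem:flow} give
\begin{equation}\label{eq:follow}
\|\tilde U_x\Pi_1\Psi_0-\Psi_x\|\leq\lambda_1^{1/2},\qquad0\leq x\leq x_0 .
\end{equation}

Thus $\rho$ is almost stationary. This does not suffice, because the truncation could create a spurious dominant eigenvector. The absorbing layer prevents this.

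\begin{lemma}\label{lem:mixing}
If a density matrix $\sigma$ on $\mathcal{V}$ satisfies $\tr(\e^{x_0\mathbb{T}}\sigma)\geq1-\lambda_1^{1/5}$, then $\|\e^{x_0\mathbb{T}}\sigma-\rho\|_1\leq\lambda_1^{1/20}$.
\end{lemma}

\begin{proof}
Let $w$ purify $\sigma$. By \eqref{eq:loss}, there is $x'\leq1$ such that $\tilde U_{x'}w$ is within $\lambda_1^{1/10}$ of its projection by $\Pi_1$. By \eqref{eq:loss}, \eqref{eq:duhamel} and the Cauchy--Schwarz inequality, we may replace $\tilde U$ by $U$ from $x'$ to $x_0$. The error is at most $M\lambda_1^{1/10}$.

Any right marginal of trace at most one supported in the range of $\Pi_1$ is that of $AX$, meaning the projected $\Psi_0$ acted on by an operator $A$ on $\F_-$, with $\|A\|_2\leq1/\lambda_1$. One constructs $A$ by dividing by the Schmidt coefficients.

Let $x=x_0-x'$, and let $A_x$ be the translate of $A$, which acts on $(-\infty,-x)$. Then
\[
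U_xA\Psi_0=A_xU_x\Psi_0=A_x\Psi_x+O(\lambda_2^{1/3}/\lambda_1).
\]
Since $x\geq3s$, Lemma~\ref{lem:cluster} applies to $A_x^\dagger A_x$. It shows that the right marginal of $A_x\Psi_x$ is a multiple of that of $\Psi_x$, up to $\e^{-cs}$ in Hilbert--Schmidt norm. The multiple is $1+O(\lambda_1^{1/10})$, as one sees from the norms. The remark on trace distances concludes.
\end{proof}

Let $-\mu\leq0$ be the largest real part of an eigenvalue of $\mathbb{T}$. By \eqref{eq:follow}, $\|\e^{\mathbb{T}}\rho-\rho\|_1\leq3\lambda_1^{1/2}$. By contractivity, $\tr(\e^{x\mathbb{T}}\rho)\geq1/2$ at $x=\lambda_1^{-1/3}$. On the other hand, the Schur form of $\mathbb{T}$ gives \cite{vanloan}
\[
\|\e^{x\mathbb{T}}\|\leq\e^{-\mu x}(1+2x\|\mathbb{T}\|)^{D^2}.
\]
As $D\leq M$, comparing the two bounds yields $\mu\leq\lambda_1^{1/4}$.

By the Perron--Frobenius theorem \cite{evans}, $-\mu$ has nonnegative right and left eigenvectors $\sigma,l$. Take \emph{any} such pair, with $\tr\,\sigma=1$ and $\|l\|=1$. Lemma~\ref{lem:mixing} applies to $\sigma$.

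The lemma also applies to the projection $\sigma_l$ on a top eigenvector of $l$, because $\tr(\e^{x_0\mathbb{T}}\sigma_l)\geq\tr(l\,\e^{x_0\mathbb{T}}\sigma_l)=\e^{-\mu x_0}$. We conclude that
\begin{equation}\label{eq:eigenvectors}
\|\sigma-\rho\|_1\leq\lambda_1^c,\qquad\tr(l\sigma)\geq1-\lambda_1^c .
\end{equation}

\subsection{The energy density}
\noindent
The reduced state of the RCMPS on $[-x_0,0]$ is obtained by evolving a purification of $\sigma$ with $\tilde U_{x_0}$, applying $l^{1/2}$ to the virtual space, and normalizing. By \eqref{eq:eigenvectors}, $0\leq l\leq1$ and \eqref{eq:follow}, it is within $\lambda_1^c$ of the reduced state of $\Psi_{x_0}$ in trace norm.

Translate the interval $I$ of Lemma~\ref{lem:energy} so that $x_*=-x_0/2$. We pass from $\Psi_{x_0}$ to $\Psi_I$ by moving first the left end and then the right end. By Lemma~\ref{lem:cluster}, the first move changes the marginal on $(-x_0,\infty)$ by $O(\e^{-cs})$ in Hilbert--Schmidt norm. The second does the same for the marginal on $(-\infty,0)$.

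Before each move, the relevant marginal has weight at least $1-M\lambda_1$ in a space of dimension $D_0$. For the first, this is Theorem~\ref{th:schmidt}. For the second, the left marginal has the same spectrum as the right one, which is close to $\rho$. Hence the RCMPS and $\Psi_I$ agree on $[-x_0,0]$ up to $\lambda_1^c$ in trace norm.

It remains to deal with the unboundedness of $h$. Consider the normal-ordered correlation functions of $a,a^\dagger$ of order at most $2d$, and $\langle\partial a^\dagger\,\partial a\rangle$. In both states they are bounded pointwise by $M\e^{\mu w}$, where $w$ is the diameter of the set of points. For $\Psi_I$, this follows from \eqref{eq:regular} and the Sobolev inequality. For the RCMPS, it follows from $\|Q\|,\|R\|\leq M$, contractivity of $\e^{x\mathbb{T}}$, and $\tr(l\sigma)\geq1/2$.

Let $\eta=\lambda_1^{c'}$, with $c'$ small. Cut $J$ off smoothly for $|x|\lesssim\eta^2$ and near $|x|=x_0/2$. This gives $J_\eta$, supported in $[-x_0/2,x_0/2]$, with
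\[
\int\upd x\,\e^{\mu|x|}|J-J_\eta|\leq C\eta,\qquad\|J_\eta\|_{H^1}\leq\eta^{-C}.
\]
Replacing $J$ by $J_\eta$ in $h(x_*)$ changes both expectation values by at most $M\eta$. The resulting operator $h_\eta$ acts on $[-x_0,0]$. By Wick's theorem, $\langle h_\eta^2\rangle\leq M\eta^{-C}$ in both states.

Choose purifications of the two reduced states at distance $\lambda_1^c$ from each other. The Cauchy--Schwarz inequality then gives
\[
\left|\langle h\rangle_{Q,R}-\langle h(x_*)\rangle_{\Psi_I}\right|\leq M(\eta+\eta^{-C}\lambda_1^c)\leq\varepsilon .
\]
By Lemma~\ref{lem:energy}, $\langle h\rangle_{Q,R}\leq e_0+4\varepsilon$.

If the pair \eqref{eq:QR} is not generic, approximate it by generic pairs. Along a subsequence, their normalized dominant eigenvectors converge to a pair $(l,\sigma)$ as above, with $\tr(l\sigma)\geq1/2$. Their propagators grow at most like $\e^{(\mu+o(1))x}$, while $J$ decays exponentially. Their energy densities thus converge by dominated convergence.

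We have shown that $e_D\leq e_0+4\varepsilon$ as soon as $\log D\geq\beta^{6/7}\log^C\beta$, with $\beta=\log(1/\varepsilon)$. This proves Theorem~\ref{th:main}. \qed

\section{Discussion}\label{sec:discussion}
\noindent
I have shown that, in the presence of a uniform gap, RCMPS reach the vacuum energy density with an error smaller than any power of the bond dimension. A precision $\varepsilon$ thus requires only $\varepsilon^{-o(1)}$ variational parameters. The final state has no lattice, no finite size and no position dependence. The scales $\tau$, $T$ and $L$ serve only to show that good matrices $Q,R$ exist.

The result has limits. Assumption (G) is known at weak coupling, but I have not proved it throughout the symmetric phase of $\phi^4_2$. It is not expected to hold at the critical point, or when two vacua coexist. Theorem~\ref{th:schmidt} does hold at all couplings. The gap is used only to make the projection time $T$ logarithmic in $1/\varepsilon$ and to obtain clustering.

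The theorem concerns the global minimum at given $D$, and does not guarantee that gradient descent finds it. The constants are not explicit, so it gives no error bar at the bond dimensions used in practice. Finally, the exponent $7/6$ comes from balancing the estimates of sec.~\ref{sec:schmidt}, and I do not claim that it is optimal. The exponential convergence suggested by the data of \cite{tilloy} is neither proved nor excluded here. Deciding it would require a lower bound on the Schmidt tail, or a much stronger upper bound.

\end{document}
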